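\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{The Dirichlet problem for the fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy--Dirichlet problem for graphs moving by fractional mean curvature of order $s\in(0,1)$, in bounded $C^2$ domains of any dimension. We prove that there is a unique global weak solution, provided that the exterior datum is treated as an obstacle.

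This relaxation cannot be avoided. Even in a ball, and for smooth and arbitrarily small data, the solution can separate from its boundary values instantly. If the initial graph has fractional mean curvature $h\ne0$ at a boundary point, then the jump at this point is comparable to $(h^2t)^{1/(1-s)}$ for small $t$. For nonstationary mean convex data, and for nonnegative bumps over a hyperplane, the jump is present along the whole boundary at all positive times.
\end{abstract}

\subjclass[2020]{53E10, 35R11, 35D40}
\keywords{Fractional mean curvature flow, Dirichlet problem, stickiness, barriers.}
\maketitle

\section{Introduction}

A classical theorem of Huisken \cite{Hu} states that a smooth graph over a bounded mean convex domain can be moved by mean curvature for all times while its boundary is kept fixed. The graph converges to the minimal graph with the same boundary. Without mean convexity the solution may eventually leave its boundary values \cite{OU}, but for smooth data this takes a positive time.

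Here we study the same problem for the fractional mean curvature, and we find a different answer: the boundary values are typically lost at once, whatever the shape of the domain.

Fix $n\ge1$ and $s\in(0,1)$, and let $N:=n+1$. For $A\subseteq\R^N$ we write $\sigma_A:=\chi_A-\chi_{A^c}$ and
$$H_A(X):=\lim_{a\to0^+}\int_{|Y-X|>a}\frac{\sigma_A(Y)}{|Y-X|^{N+s}}\,dY.$$
Up to its sign, this is the fractional mean curvature introduced in \cite{CRS}. In the fractional mean curvature flow, $H_A$ is the outer normal velocity of $A$. If $A$ is the subgraph of $w:\R^n\to\R$, then $H_A(x,w(x))$ equals
\begin{equation}\label{graph}
\cH w(x):={\rm P.V.}\int_{\R^n}F_0\Big(\frac{w(x+z)-w(x)}{|z|}\Big)\frac{dz}{|z|^{n+s}},\qquad F_0(\tau):=\int_0^\tau\frac{2\,dr}{(1+r^2)^{\frac{N+s}2}}.
\end{equation}
Throughout the paper, $\Omega\subset\R^n$ is a bounded open set with $C^2$ boundary, and $g$ belongs to the space $C^2_b$ of $C^2$ functions on $\R^n$ that are bounded together with their first and second derivatives. In particular, $\cH g$ is bounded and continuous. The Cauchy--Dirichlet problem is
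\begin{equation}\label{P}
\begin{cases}
u_t=\sqrt{1+|\nabla u|^2}\;\cH u&\text{in }\Omega\times(0,\infty),\\
u=g&\text{in }(\R^n\setminus\Omega)\times(0,\infty),\\
u=g&\text{in }\R^n\times\{0\}.
\end{cases}
\end{equation}

In the absence of a boundary, weak solutions of the flow were constructed in \cite{CS,Im,CMP}, classical solutions in \cite{JL}, and flows of entire graphs in \cite{CN}. A capillary boundary condition is considered in \cite{FZ}.

For the stationary Dirichlet problem, Dipierro, Savin and Valdinoci \cite{DSV} discovered that nonlocal minimal graphs may jump at $\partial\Omega$, and called this phenomenon stickiness. They later proved that it is generic in the plane \cite{DSV2} and studied the regularity of the trace \cite{DSV3}. Loss of boundary conditions is also known for nonlocal Hamilton--Jacobi equations \cite{BT,QR}, where it is caused by a dominant gradient term.

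To our knowledge, the basic questions on \eqref{P} have remained open: whether it has a solution, whether the solution is unique, and whether, when and how fast a jump develops. We answer them below.

\subsection*{Existence and uniqueness}
We understand \eqref{P} in the viscosity sense, allowing the graph to have vertical portions along $\partial\Omega\times\R$; see Definition~\ref{DEF}. Every classical solution that is continuous across $\partial\Omega$ is a solution in this sense.

\begin{theorem}\label{WP}
Problem \eqref{P} has a bounded solution $u$. In $\Omega\times[0,\infty)$ this solution is unique and continuous.

As $t\to\infty$, $u(\cdot,t)$ converges locally uniformly in $\Omega$ to a viscosity solution of $\cH u=0$, which depends only on the values of $g$ outside $\Omega$.
\end{theorem}

\subsection*{Instantaneous stickiness}
For $x_0\in\partial\Omega$ we measure the jump by
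$$j^-(x_0,t):=\liminf_{\Omega\ni x\to x_0}u(x,t)-g(x_0),\qquad j^+(x_0,t):=\limsup_{\Omega\ni x\to x_0}u(x,t)-g(x_0).$$
Our main result determines its size for small times.

\begin{theorem}\label{JUMP}
Let $x_0\in\partial\Omega$ and $h:=\cH g(x_0)\ge0$. Then
$$c\,h^{\frac2{1-s}}\le\liminf_{t\to0^+}\frac{j^-(x_0,t)}{t^{\frac1{1-s}}}\le\limsup_{t\to0^+}\frac{j^+(x_0,t)}{t^{\frac1{1-s}}}\le C\,h^{\frac2{1-s}},$$
where $c,C>0$ depend only on $n$, $s$ and $|\nabla g(x_0)|$.
\end{theorem}

The case $h<0$ follows by changing the sign of $g$. The proof applies equally to solutions defined only for a short time. Hence \eqref{P} has no solution that is continuous across $\partial\Omega$, on any time interval $[0,T)$, unless $\cH g$ vanishes identically on $\partial\Omega$.

This condition is exceptional. Indeed, if $0\le\phi\in C^2_b$, $\phi\not\equiv0$ and $\phi(x_0)=0$, then $\cH(g+\lambda\phi)(x_0)$ is strictly increasing in $\lambda$. Thus the flow starting from $g+\lambda\phi$ jumps instantly at $x_0$ for all $\lambda\in\R$, with at most one exception.

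We do not prove that $j^-=j^+$, nor that the ratios in Theorem~\ref{JUMP} converge.

\subsection*{Permanent stickiness}
Under a one-sided assumption, the jump never closes, and it appears even if $\cH g=0$ on $\partial\Omega$.

\begin{theorem}\label{PERM}
Let $\psi\in C^2_b$ satisfy $\psi=g$ outside $\Omega$, and $\psi\le g$ and $\cH\psi\ge0$ in $\Omega$. Assume that either $g\not\equiv\psi$, or $\cH\psi\not\equiv0$ in $\Omega$. Then
$$j^-(x_0,t)>0\qquad\text{for all }x_0\in\partial\Omega\text{ and all }t>0.$$
\end{theorem}

With $\psi:=0$, this covers every nontrivial $g\ge0$ that vanishes outside $\Omega$, however small. With $\psi:=g$, it says that a graph whose initial velocity is nonnegative either stays at rest or leaves its entire boundary forever.

\medskip
The exponent in Theorem~\ref{JUMP} has a simple heuristic explanation. The linearization of $\cH$ has order $1+s=2\gamma$, where
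$$\gamma:=\frac{1+s}2.$$
At time $t$ the graph has moved by about $ht$, except in a boundary layer of width $t^{1/(1+s)}$. In this layer the linear theory predicts a displacement of about $h\,t^{1/2}d^\gamma$, where $d$ is the distance to $\partial\Omega$. Its slope is of order one when $d\approx(h^2t)^{1/(1-s)}$, and at this scale the nonlinear equation makes the graph vertical.

To turn this picture into barriers, we use an idea of \cite[Sections~5 and~6]{DSV}. An angle is a strict subsolution, so its slope can be changed in finitely many small steps, and the result can be joined to a power function. The planar barriers obtained there lie over a horizontal line and grow like $d^{\gamma+\epsilon}$. We need the exact growth $d^\gamma$, barriers from both sides, and a construction that works over a tilted and curved base.

\medskip
In Section~\ref{S:EX} we define and construct weak solutions, and in Section~\ref{S:UN} we complete the proof of Theorem~\ref{WP}. Sections~\ref{S:POW} and~\ref{S:VERT} contain the one-dimensional barriers. Theorems~\ref{JUMP} and~\ref{PERM} are proved in Sections~\ref{S:JUMP} and~\ref{S:PERM}.

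\section{Existence of weak solutions}\label{S:EX}

This section adapts the set-theoretic viscosity framework of \cite{Il,Im} to problem \eqref{P}. We write $X=(x,x_N)$, and we denote by $A(t)$ the time slices of a set $\cA\subseteq\R^N\times[0,\infty)$.

We begin with three elementary facts. Suppose that $A$ is disjoint from an open ball of radius $r\le1$ that has $X$ on its boundary. Let $P$ be the half-space tangent to this ball at $X$ and disjoint from it. If $k$ is even and comparable to $|Z|^{-N-s}$, then
\begin{equation}\label{half}
{\rm P.V.}\int\sigma_A(Y)\,k(Y-X)\,dY=2\int_{A\setminus P}k(Y-X)\,dY-2\int_{P\setminus A}k(Y-X)\,dY.
\end{equation}
The first integral on the right is at most $Cr^{-s}$, and its part in $B_a(X)$ is at most $Ca^{1-s}/r$. In particular, $H_A(X)\in[-\infty,\infty)$ is well defined.

Next, suppose that $A_j$ and $A$ have such exterior balls at $X_j$ and $X$, with a fixed radius, that $X_j\to X$, and that $\limsup_j\chi_{A_j}\le\chi_A$. Using Fatou's lemma outside $B_a(X_j)$ and then letting $a\to0$, we obtain
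\begin{equation}\label{usc}
\limsup_jH_{A_j}(X_j)\le H_A(X).
\end{equation}

Finally, if $\Psi$ is a bi-Lipschitz $C^2$ change of variables and $M:=D\Psi(X)$, then
\begin{equation}\label{cov}
\frac{|\det D\Psi(Y)|}{|\Psi(Y)-\Psi(X)|^{N+s}}=\frac{|\det M|}{|M(Y-X)|^{N+s}}+O\Big(\frac{\|D^2\Psi\|_\infty}{|Y-X|^{N+s-1}}\Big).
\end{equation}
The error term is integrable near $X$. Also, the preimage of $B_a(\Psi(X))$ differs from $\{|M(Y-X)|<a\}$ by a set of measure $O(a^{N+1})$, which contributes $O(a^{1-s})$ to the integrals. So \eqref{cov} can be used inside principal values.

The exterior datum determines the two closed obstacles
$$G^-:=\{x\notin\Omega,\ x_N\le g(x)\},\qquad G^+:=\{x\notin\Omega,\ x_N\ge g(x)\}.$$

\begin{definition}\label{DEF}
A closed set $\cA$ has \emph{property \rm(S)} if the following holds. Let $(X,t)\in\cA$, with $t>0$ and $X\notin G^-$. Let $\varphi$ be a $C^2$ function whose restriction to $\cA$ has a local minimum at $(X,t)$, and whose spatial gradient does not vanish there. Then
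\begin{equation}\label{S}
\varphi_t(X,t)\le|\nabla\varphi(X,t)|\,H_{A(t)}(X).
\end{equation}

A bounded upper semicontinuous function $u$ on $\R^n\times[0,\infty)$ is a \emph{subsolution} if $u\le g$ for $t=0$ and for $x\notin\overline\Omega$, and if $\{x_N\le u(x,t)\}$ has property (S).

A function $v$ is a \emph{supersolution} if $-v$ is a subsolution for the datum $-g$. Thus $\{x_N\ge v(x,t)\}$ has property (S), with $G^+$ in place of $G^-$.

A bounded function $u$ is a \emph{solution} if its upper semicontinuous envelope $u^*$ is a subsolution and its lower semicontinuous envelope $u_*$ is a supersolution.
\end{definition}

We state the next lemmas for subsolutions, and we also use their symmetric versions.

\begin{lemma}\label{STAB}
Let $\cA_j$ have property {\rm(S)}. Let $\cA$ be a closed set that contains all limit points of sequences $(X_j,t_j)\in\cA_j$. Then $\cA$ satisfies the requirement in {\rm(S)} at each of these limit points. In particular, the closure of any union of sets with property {\rm(S)} has property {\rm(S)}.
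\end{lemma}

\begin{proof}
By adding a quartic term to $\varphi$, we may assume that its minimum is strict. Along a subsequence, the restrictions of $\varphi$ to $\cA_j$ then have local minima that converge to the given point, in a fixed neighborhood of it. We write \eqref{S} at these minima and pass to the limit by \eqref{usc}.
\end{proof}

The following statement is the form in which barriers will be used.

\begin{lemma}\label{BAR}
Let $u$ be a subsolution. Let $w$ be bounded and continuous in $\R^n\times[t_1,T]$, with $u\le w$ at $t=t_1$. Suppose that at every point $(x,t)$ with $t_1<t<T$ and $u(x,t)>w(x,t)$:
\begin{itemize}
\item[(a)] either $x\in\Omega$ or $u(x,t)>g(x)$;
\item[(b)] a $C^2$ function $\tilde w$ touches $w$ locally from above at $(x,t)$, and $\tilde w_t\ge\sqrt{1+|\nabla\tilde w|^2}\,\cH w$ at this point.
\end{itemize}
Then $u\le w$ in $\R^n\times[t_1,T)$.
\end{lemma}

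\begin{proof}
By (a), we have $u\le w$ outside $\overline\Omega$ for $t<T$. So, if the claim fails, for small $\delta>0$ the function $u-w-\delta/(T-t)$ has a positive maximum $m$ at some point $(x,t)$ with $t>t_1$. By (a) again, $(x,u(x,t))\notin G^-$.

We apply \eqref{S} with $\varphi:=\tilde w+m+\delta/(T-t)-x_N$. Since $u(\cdot,t)$ is touched from above at $x$ by a vertical translate of $w(\cdot,t)$, we get
$$\tilde w_t+\frac\delta{(T-t)^2}\le\sqrt{1+|\nabla\tilde w|^2}\,\cH w.$$
This contradicts (b).
\end{proof}

Let $K_0:=\sup\sqrt{1+|\nabla g|^2}\,|\cH g|$. By Lemma~\ref{BAR}, every subsolution $u$ and every supersolution $v$ satisfy
\begin{equation}\label{apriori}
u\le\min\{g+K_0t,\ \sup g\},\qquad v\ge\max\{g-K_0t,\ \inf g\}.
\end{equation}
We also need to know that a subsolution cannot grow discontinuously in time.

\begin{lemma}\label{BACK}
Let $\cA$ be the subgraph of a subsolution $u$, and let $(X,t)\in\cA$, with $t>0$ and $X\notin G^-$. Then ${\rm dist}(X,A(t'))\to0$ as $t'\uparrow t$.
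\end{lemma}

\begin{proof}
Take $r>0$ so small that either $B_r(x)\subseteq\Omega$, or $x_N-r>g$ in $B_r(x)$. Let $\zeta\in C^2_b$ be nonnegative, vanish at $x$, and exceed $\sup u-x_N+r$ outside $B_r(x)$. Let $K:=1+\sup\sqrt{1+|\nabla\zeta|^2}\,|\cH\zeta|$.

If $u(\cdot,t')<x_N-r$ in $B_r(x)$, then Lemma~\ref{BAR} applies to $w(y,\tau):=x_N-r+\zeta(y)+K(\tau-t')$. It gives
$$x_N\le u(x,t)\le x_N-r+K(t-t').$$
Hence, if $t-t'<r/K$, the set $A(t')$ contains a point within distance $2r$ of $X$.
\end{proof}

We can now apply Perron's method.

\begin{proposition}\label{PERRON}
Problem \eqref{P} has a solution.
\end{proposition}

\begin{proof}
Consider the function equal to $g$ outside $\Omega$ and to $\max\{g-K_0t,\inf g\}$ in $\Omega$. By Lemma~\ref{STAB}, it is a subsolution.

Let $\cA$ be the closure of the union of the subgraphs of all subsolutions. By Lemma~\ref{STAB} and \eqref{apriori}, $\cA$ is the subgraph of a subsolution $u$. Moreover, $u=g$ outside $\overline\Omega$ and $|u-g|\le K_0t$. The closure $\cB$ of the complement of $\cA$ is the epigraph of $u_*$. It remains to check that $\cB$ has property (S) relative to $G^+$.

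Suppose not. Then there are $(X_0,t_0)\in\cB$, with $t_0>0$ and $X_0\notin G^+$, and a function $\varphi$ whose restriction to $\cB$ has a strict local minimum, equal to $0$, at $(X_0,t_0)$, such that
\begin{equation}\label{fail}
\nabla\varphi\ne0\quad\text{and}\quad\varphi_t>|\nabla\varphi|\,H_{B(t_0)}(X_0)\qquad\text{at }(X_0,t_0).
\end{equation}
Let $Q$ be a small closed ball around $(X_0,t_0)$, disjoint from $\{t=0\}$ and from $G^+\times[0,\infty)$. For small $\eta>0$, set
$$\cA':=\cA\cup\big(Q\cap\{\varphi\le\eta\}\big).$$
At the points of $\cA$, the set $\cA'$ inherits property (S). The other points of $\cA'$ belong to $\cB\cap Q\cap\{\varphi\le\eta\}$, so they tend to $(X_0,t_0)$ as $\eta\to0$.

If a test function has a local minimum on $\cA'$ at such a point $(X,t)$, then $\varphi(X,t)=\eta$, and its space-time gradient is a negative multiple of that of $\varphi$. So \eqref{S} reads $\varphi_t\ge|\nabla\varphi|\,H_{A'(t)^c}(X)$. Since $A'(t)^c\subseteq B(t)$, this holds for small $\eta$ by \eqref{usc} and \eqref{fail}.

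Thus $\cA'$ has property (S), and so do its downward translates. Their union is the subgraph of a subsolution, and it contains a neighborhood of $(X_0,t_0)$. This contradicts the maximality of $\cA$.
\end{proof}

\section{Uniqueness and large time behavior}\label{S:UN}

A subsolution and a supersolution may both contain a vertical portion along $\partial\Omega\times\R$, where only one of them satisfies an inequality. We separate them by a small horizontal displacement, as is done for state constraint problems \cite{So}. In our case the displacement has to point inwards above the datum and outwards below it. The resulting error is absorbed by the nonlocal effect of a vertical gap.

\begin{proposition}\label{COMP}
If $u$ is a subsolution and $v$ is a supersolution, then $u\le v$ in $\Omega\times[0,\infty)$. If $u$ and $v$ do not depend on $t$, the same holds without the conditions at $t=0$.
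\end{proposition}

\begin{proof}
Let $\cA:=\{x_N\le u\}$ and $\cB:=\{x_N\ge v\}$. Fix $\bar x\in\Omega$ and $\mu\in(0,1)$. In this proof the constants may depend on $\bar x$, $\mu$, $\Omega$, $g$ and the sup norms of $u$ and $v$, but not on the small parameter $\eps>0$.

Let $\xi$ be a smooth, compactly supported vector field on $\R^n$ that vanishes at $\bar x$ and points strictly into $\Omega$ along $\partial\Omega$. There is $c>0$ such that, for small $\eps$ and $\rho:=c\eps$,
\begin{equation}\label{push}
\overline{B_{2\rho}}\big(x+\eps\xi(x)\big)\subset\Omega\ \text{ if }x\in\overline\Omega,\qquad\overline{B_{2\rho}}\big(x-\eps\xi(x)\big)\cap\overline\Omega=\varnothing\ \text{ if }x\notin\Omega.
\end{equation}
Take a smooth function $\theta:\R\to[-1,1]$ with $\theta=-1$ in $(-\infty,\mu/3]$ and $\theta=1$ in $[2\mu/3,\infty)$. Define
$$\Psi(X):=\Big(x+\eps\,\theta\big(x_N-g(x)\big)\,\xi(x),\ x_N-\mu\Big).$$
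This is a diffeomorphism with $|D\Psi-I|+|D^2\Psi|\le C\eps$. We will show that
\begin{equation}\label{goal}
D(t):={\rm dist}\big(\Psi(A(t)),B(t)\big)>0\qquad\text{for all }t\ge0.
\end{equation}
Since $\xi(\bar x)=0$, this gives $u(\bar x,t)-\mu<v(\bar x,t)$, and the result follows by letting $\mu\to0$.

\smallskip
\emph{Step 1: nearby points avoid the obstacles.} Let $X\in A(t)$ and $Y\in B(\tau)$ satisfy $|\Psi(X)-Y|\le2\rho$. We claim that $X\notin G^-$ and $Y\notin G^+$. We have
\begin{equation}\label{height}
y_N-g(y)=x_N-g(x)-\mu+O(\eps).
\end{equation}
If $X\in G^-$, then $\theta=-1$ at $X$. By \eqref{push} and \eqref{height}, we get $y\notin\overline\Omega$ and $y_N<g(y)$, which is incompatible with $Y\in B(\tau)$.

If $Y\in G^+$, then $x_N-g(x)\ge2\mu/3$. Hence $\theta=1$ at $X$ and, since $X\in A(t)$, also $x\in\overline\Omega$. Then \eqref{push} gives $y\in\Omega$, which is again a contradiction.

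The claim implies that $x,y\in\overline\Omega$. Since $u$ and $v$ are bounded, $X$ and $Y$ lie in a fixed compact set. In particular, $\min\{D,2\rho\}$ is lower semicontinuous. Also, \eqref{height} shows that $D(0)\ge2\rho$.

\smallskip
\emph{Step 2: the curvatures at a closest pair.} Suppose that $X\in A:=A(t)$ and $Y\in B:=B(\tau)$ satisfy
$$|\Psi(X)-Y|={\rm dist}(\Psi(A),B)\in[\rho/2,\rho],$$
and let $\lambda=1+O(\eps)$. We claim that, if $\eps$ is small,
\begin{equation}\label{neg}
\lambda H_A(X)+H_B(Y)<0.
\end{equation}
Suppose not. The sets $A$ and $B$ have exterior balls at $X$ and $Y$, with radius comparable to $\rho$. So $H_B(Y)\le C\rho^{-s}$, and therefore $H_A(X)\ge-C\rho^{-s}$. It follows that both integrals in the decomposition \eqref{half} of $H_A(X)$ are at most $C\rho^{-s}$.

The first kernel on the right side of \eqref{cov} is even and equals $(1+O(\eps))|Z|^{-N-s}$. The error term is $O(\eps\min\{|Z|,1\}\,|Z|^{-N-s})$. Hence
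\begin{equation}\label{err}
\big|\lambda H_A(X)-H_{\Psi(A)}(\Psi(X))\big|\le C\eps(1+\rho^{-s})\le C\eps^{1-s}.
\end{equation}

Let $A':=\Psi(A)+Y-\Psi(X)$. Every shorter translate of $\Psi(A)$ is disjoint from $B$, so $|A'\cap B|=0$. Moreover, over a fixed unit ball of $\R^n$ far from $\Omega$ and from the support of $\xi$, the layer $\{g-\mu/2<x_N<g\}$ meets neither $A'$ nor $B$. Therefore
$$H_{\Psi(A)}(\Psi(X))+H_B(Y)=-2\int_{(A'\cup B)^c}\frac{dZ}{|Z-Y|^{N+s}}\le-c_0,$$
with $c_0>0$ independent of $\eps$. Together with \eqref{err}, this proves \eqref{neg}.

\smallskip
\emph{Step 3: conclusion.} If \eqref{goal} fails, there is a first time $T>0$ with $D(T)\le\rho/2$. By Step~1 and Lemma~\ref{BACK}, applied to a closest pair, there is $t_*<T$ with $D(t_*)<\rho$. Choose $\delta>0$ such that $D(t_*)+\delta/(T-t_*)<\rho$.

For $\alpha>0$, we minimize
$$|\Psi(X)-Y|+\frac{(t-\tau)^2}\alpha+\frac\delta{T-t}$$
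among $(X,t)\in\cA$ and $(Y,\tau)\in\cB$ with $t<T$. The infimum is less than $\rho$, and it is attained by Step~1. As $\alpha\to0$, along a subsequence the minimizing times $t$ and $\tau$ converge to a common limit $\bar t<T$. We have $\rho/2<D(\bar t)\le\rho$, and in particular $\bar t>0$.

So, for some small $\alpha$, we have $t,\tau>0$ and $|\Psi(X)-Y|\in[\rho/2,\rho]$. By Step~1 we can apply \eqref{S} to both sets, and we obtain
$$\frac{2(t-\tau)}\alpha+\frac\delta{(T-t)^2}\le\lambda H_{A(t)}(X),\qquad-\frac{2(t-\tau)}\alpha\le H_{B(\tau)}(Y).$$
Here $\lambda=1+O(\eps)$ is the length of the gradient of $|\Psi(\cdot)-Y|$ at $X$. The sum of these inequalities contradicts \eqref{neg}.

In the time-independent case, we keep $\theta$ fixed and replace $\mu$ by $\mu'\ge\mu$ in the last component of $\Psi$. The claims in Steps~1 and~2 remain valid. The distance $D$ is continuous in $\mu'$, and it is large when $\mu'$ is large. If it vanished for $\mu'=\mu$, it would equal $\rho$ for some $\mu'$. At a closest pair, \eqref{S} would then give $H_A(X)\ge0$ and $H_B(Y)\ge0$, against \eqref{neg}.
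\end{proof}

\begin{proof}[Proof of Theorem~\ref{WP}]
Existence is Proposition~\ref{PERRON}. If $u$ and $v$ are solutions, then Proposition~\ref{COMP} gives $u^*\le v_*$ and $v^*\le u_*$ in $\Omega\times[0,\infty)$. This proves uniqueness and continuity.

Let $\overline u(x)$ and $\underline u(x)$ be the upper and lower limits of $u(y,t)$ as $y\to x$ and $t\to\infty$. We apply Lemma~\ref{STAB} to time translates. It shows that $\overline u$ and $\underline u$ are a time-independent subsolution and supersolution, apart from the initial condition. By Proposition~\ref{COMP}, they coincide in $\Omega$, and this yields the locally uniform convergence.

The obstacles $G^\pm$ depend only on the values of $g$ outside $\Omega$. So the same comparison shows that the limit depends only on these values.
\end{proof}

\section{Construction of barriers with the critical growth}\label{S:POW}

We now work on the real line, with a class of operators that is large enough to include all the changes of coordinates needed later.

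Given $\Lambda\ge1$, let $\cF$ be the set of functions $F\in C^2([-2,2])$ with $\Lambda^{-1}\le F'\le\Lambda$ and $|F''|\le\Lambda$. In this section and in the next, $c$ and $C$ depend only on $s$ and $\Lambda$.

Let $U:\R\to\R$ be $C^2$ near $r$. Suppose that the quotients
$$D_zU:=\frac{U(r+z)-U(r)}z,\qquad z\ne0,$$
lie in $[-2,2]$. For $F\in\cF$, we define
\begin{gather*}
\cN U(r):=\int_0^\infty\frac{F(D_zU)-F(D_{-z}U)}{z^{1+s}}\,dz,\\
\cL U(r):=\int_0^\infty\frac{D_zU-D_{-z}U}{z^{1+s}}\,dz,\qquad\cM U(r):=\int_0^\infty\frac{|D_zU-D_{-z}U|}{z^{1+s}}\,dz.
\end{gather*}
Thus $\cL$ is a positive multiple of $-(-\Delta)^\gamma$. The scaling law is $\cN[\ell\,U(\cdot/\ell)](r)=\ell^{-s}\cN U(r/\ell)$.

By the mean value theorem,
\begin{equation}\label{lin}
|\cN U|\le\Lambda\,\cM U,\qquad|\cN U-F'(0)\,\cL U|\le\Lambda\,\sup_z|D_zU|\;\cM U.
\end{equation}
Moreover, if $U\ge\tilde U$ with equality at $r$, then
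\begin{equation}\label{mono}
\Lambda^{-1}I\le\cN U(r)-\cN\tilde U(r)\le\Lambda I,\qquad\text{where }I:=\int_\R\frac{(U-\tilde U)(r+z)}{|z|^{2+s}}\,dz.
\end{equation}

The power $r_+^\gamma$ solves the linearized equation. The next result shows that a correction of order $r^s$ compensates the nonlinear error, in either direction.

\begin{lemma}\label{POW}
There is $\delta\in(0,1/2]$, depending only on $s$ and $\Lambda$, such that the functions $U_\pm(r):=\delta\,(r_+^\gamma\pm r_+^s)$ satisfy
$$\cN U_+(r)\le-\frac cr\qquad\text{and}\qquad\cN U_-(r)\ge\frac cr$$
for all $r\ge1$ and all $F\in\cF$.
\end{lemma}

\begin{proof}
For $\beta\in(0,1)$ and $r>0$, scaling gives $\cL r_+^\beta=m(\beta)\,r^{\beta-1-s}$. It is classical that $(-\Delta)^\gamma r_+^\gamma=0$ for $r>0$; see e.g.\ \cite[Proposition~3.1]{RS}. So $m(\gamma)=0$.

Since $s<\gamma$, we have $a^{s/\gamma}-1<\frac s\gamma(a-1)$ for all $a\ge0$ with $a\ne1$. Taking $a:=(1\pm z)_+^\gamma$ and integrating, we find $m(s)<\frac s\gamma\,m(\gamma)=0$. Hence $\cL U_\pm=\mp\delta\,|m(s)|\,r^{-1}$.

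For $r\ge1$, we have $|D_zU_\pm|\le2\delta r^{\gamma-1}$ and $\cM U_\pm\le C\delta r^{\gamma-1-s}$. Since $2\gamma-2-s=-1$, formula \eqref{lin} gives
$$|\cN U_\pm-F'(0)\,\cL U_\pm|\le C\delta^2r^{-1}.$$
It remains to take $\delta$ small.
\end{proof}

\section{Construction of barriers with a vertical portion}\label{S:VERT}

In this section we modify $U_-$ so that it leaves the axis with slope exactly $1$. In Section~\ref{S:JUMP}, a shear will turn this slope into the vertical direction. The iteration follows the idea of \cite[Section~5]{DSV}.

Let $V_0(r):=U_-(1+r)$ for $r\ge0$, and $V_0(r):=0$ for $r\le0$. Then $0<V_0'\le1/2$ in $[0,\infty)$, and we set $k_0:=V_0'(0^+)$.

We say that $V$ is \emph{admissible} if:
\begin{itemize}
\item $V=0$ in $(-\infty,0]$ and $V\in C^2([0,\infty))$;
\item $0\le V'\le1$ and $V'(0^+)\ge k_0$;
\item $V-V_0$ is constant in $[1,\infty)$;
\item there is $c_V>0$ such that $\cN V(r)\ge c_V/(1+r)$ for all $r>0$ and all $F\in\cF$.
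\end{itemize}
Since $V_0\ge U_-(1+\cdot)$, Lemma~\ref{POW} and \eqref{mono} show that $V_0$ is admissible.

The main point of the next lemma is that the size $\theta_0$ of the allowed perturbation does not depend on $V$.

\begin{lemma}\label{TILT}
There is $\theta_0\in(0,1]$, depending only on $s$ and $\Lambda$, with the following property. For every admissible $V$ there is $\rho_V\in(0,1]$ such that $V+\phi$ is admissible whenever, for some $\rho\le\rho_V$:
\begin{itemize}
\item $\phi=0$ in $(-\infty,0]$, $\phi\in C^2([0,\infty))$, and $\phi$ is constant in $[\rho,\infty)$;
\item $|\phi'|\le\theta_0$ and $|\phi''|\le\theta_0/\rho$;
\item $0\le V'+\phi'\le1$ and $\phi'(0^+)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k:=V'(0^+)$ and $V_r(\cdot):=V(r\,\cdot)/r$. As $r\to0$, the functions $V_r$ converge to the angle $W(\tau):=k\tau_+$. By dominated convergence, $r^s\cN V(r)=\cN V_r(1)$ converges, uniformly in $F\in\cF$, to
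$$\cN W(1)=\int_1^\infty\frac{F(k)-F(k/z)}{z^{1+s}}\,dz\ge\frac{k_0}\Lambda\int_1^\infty\frac{1-z^{-1}}{z^{1+s}}\,dz=:2c_1.$$
So there is $r_V\in(0,1)$ such that $r_V\sup|V''|\le1$ and
\begin{equation}\label{angle}
\cN V(r)\ge c_1r^{-s}\qquad\text{for }0<r\le r_V.
\end{equation}

Let $\rho\le r_V/2$. The partial derivatives of $(a,b)\mapsto F(a+b)-F(a)$ are bounded by $\Lambda|b|$ and $\Lambda$, respectively. Hence
\begin{equation}\label{pert}
|\cN(V+\phi)-\cN V|\le\Lambda\,\cM\phi+\Lambda\,\sup_z|D_z\phi|\;\cM V.
\end{equation}
We estimate these terms by splitting the integrals at $z=r/2$. For $V$, we find
$$\cM V\le Cr^{-s}\ \text{ if }r\le r_V,\qquad\cM V\le C_Vr^{-s}\ \text{ if }r\ge r_V,$$
where $C_V$ may depend on $V$. For $\phi$, we find
\begin{alignat*}{3}
&\cM\phi\le C\theta_0r^{-s},&\qquad&|D_z\phi|\le\theta_0&\qquad&\text{if }r\le2\rho,\\
&\cM\phi\le C\theta_0\rho\,r^{-1-s},&&|D_z\phi|\le2\theta_0\rho/r&&\text{if }r\ge2\rho.
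\end{alignat*}
Thus the right side of \eqref{pert} is at most $C\theta_0r^{-s}$ for $r\le r_V$, and at most $C_V\rho\,r^{-1-s}$ for $r\ge r_V$.

We choose $\theta_0$ so that $C\theta_0\le c_1/2$. By \eqref{angle}, this gives $\cN(V+\phi)\ge c_1r^{-s}/2$ for $r\le r_V$. Then we choose $\rho_V$ so that $C_V\rho_V\,r^{-1-s}\le c_V/(2+2r)$ for all $r\ge r_V$.
\end{proof}

From now on, $\chi$ is a fixed smooth nonincreasing function, equal to $1$ in $(-\infty,1/2]$ and to $0$ in $[1,\infty)$.

\begin{proposition}\label{VERT}
There are $r_0>0$ and an admissible function $V$, depending only on $s$ and $\Lambda$, such that $V(r)=r$ in $[0,r_0]$. Moreover, $V\le Cr^\gamma$ for $r\ge0$, and $|V'|+r|V''|\le Cr^{\gamma-1}$ for $r\ge1$.
\end{proposition}

\begin{proof}
We first apply Lemma~\ref{TILT} to $V_0$, with $\phi(r):=(k_0r_+-V_0(r))\,\chi(r/\rho)$ and $\rho$ small. This is allowed because $|\phi'|\le C\rho$ and $|\phi''|\le C$. We obtain an admissible function that is linear, with slope $k_0$, on a right neighborhood of the origin.

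Now suppose that an admissible $V$ is linear with slope $k<1$ on such a neighborhood. We add to it
$$\phi(r):=\theta\int_0^{r_+}\chi(\tau/\rho)\,d\tau,\qquad\theta:=\min\Big\{1-k,\ \frac{\theta_0}{1+\sup|\chi'|}\Big\},$$
where $\rho\le\rho_V$ is so small that $V$ is linear in $[0,\rho]$. By Lemma~\ref{TILT}, the sum is admissible. It is linear with slope $k+\theta$ in $[0,\rho/2]$.

After finitely many steps the slope equals $1$. The growth bounds hold because $V\le r$ and $V-V_0$ is constant in $[1,\infty)$.
\end{proof}

\section{Instantaneous stickiness}\label{S:JUMP}

This section contains the proof of Theorem~\ref{JUMP}. We fix $x_0\in\partial\Omega$ and let $h:=\cH g(x_0)$. Let $d\in C^2_b$ be positive in $\Omega$, nonpositive outside $\Omega$, and equal to the signed distance function near $\partial\Omega$.

Given $\tilde g\in C^2_b$, $\vartheta\in[0,1]$ and a bounded function $U$, we introduce the coordinates
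$$y:=x_N-\tilde g(x),\qquad r:=d(x)+\vartheta y,$$
and the set $A:=\{y<U(r)\}$. We first show that the curvature of $A$ is, approximately, the curvature of $g$ plus that of the profile $U$.

\begin{lemma}\label{FREEZE}
There is $\Lambda$, depending only on $n$, $s$ and $|\nabla g(x_0)|$, with the following property. For every $\eta>0$ there is $R>0$ such that, if
$$|x-x_0|\le R,\qquad\|\tilde g-g\|_{C^2}\le R,\qquad\sup|U|\le R,$$
then for some $F\in\cF$
$$|H_A(X)-\cN U(r)-h|\le\eta.$$
Here $X=(x,x_N)$ is any point with $y=U(r)$ such that $U$ is $C^2$ near $r$ and the quotients $D_zU$ at $r$ lie in $[-2,2]$. The number $R$ does not depend on $\vartheta$.
\end{lemma}

\begin{proof}
Let $d^0$ and $g^0$ be the first order Taylor polynomials of $d$ and $\tilde g$ at $x$. Let $e:=\nabla d(x)$, which is a unit vector. Define $A^0$ in the same way as $A$, with $d^0$ and $g^0$ in place of $d$ and $\tilde g$.

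We first compute the curvature of $A^0$. Consider the linear map $M$ that sends $(z,z',y)\in\R\times e^\perp\times\R$ to
$$\big(\omega,\ y+\nabla\tilde g(x)\cdot\omega\big),\qquad\text{where }\omega:=(z-\vartheta y)\,e+z'.$$
It preserves volumes, and $M^{-1}(A^0-X)=\{y<U(r+z)-U(r)\}$. Integrating the kernel in $z'$, we obtain
$$k(z,y):=\int_{e^\perp}|M(z,z',y)|^{-N-s}\,dz',$$
with no integration if $n=1$. This function is even, positive, smooth away from the origin and homogeneous of degree $-2-s$. Its bounds depend only on $n$, $s$ and an upper bound for $|\nabla\tilde g(x)|$. Integrating in $y=z\tau$, and pairing $z$ with $-z$, we find
\begin{equation}\label{model}
H_{A^0}(X)=\cN U(r),\qquad\text{with }F(\tau):=2\int_0^\tau k(1,\tau')\,d\tau'.
\end{equation}
We choose $\Lambda$ so that all these functions $F$ belong to $\cF$ when $|\nabla\tilde g(x)|\le|\nabla g(x_0)|+1$.

Now we compare $A$ with $A^0$. Set
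$$\Psi(x',x'_N):=\big(x'',\ x'_N-\tilde g(x')+g^0(x'')\big),\qquad x'':=x'+\big(d(x')-d^0(x')\big)\,e.$$
Then $d^0(x'')=d(x')$, so $\Psi$ maps $A$ onto $A^0$ near $X$. Also, $\Psi(X)=X$, $D\Psi(X)=I$, and $D^2\Psi$ is uniformly bounded. By \eqref{cov}, for small $a$ the contributions of $B_a(X)$ to $H_A(X)$ and to $H_{A^0}(X)$ differ by at most $Ca^{1-s}$. This constant $C$ does not depend on $U$ or $\vartheta$.

We fix $a$ and let $R\to0$. The contribution of $B_a(X)^c$ to $H_A(X)$ converges uniformly to the corresponding contribution for the subgraph of $g$ at $(x_0,g(x_0))$, which is $h+O(a^{1-s})$. The contribution of $B_a(X)^c$ to $H_{A^0}(X)$ tends to $0$, since $A^0$ differs from a half-space through $X$ only in a layer of vertical thickness $2R$.

The claim follows from \eqref{model} by choosing first $a$ and then $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{JUMP}]
We fix $\Lambda$ as in Lemma~\ref{FREEZE}. From now on, $c$ and $C$ depend only on $n$, $s$ and $|\nabla g(x_0)|$.

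Given $\eta>0$, we take $R$ as in Lemma~\ref{FREEZE}. We reduce it so that $|\cH\tilde g-h|\le\eta$, $|\nabla\tilde g|\le|\nabla g(x_0)|+1$ and $|\nabla d|=1$ in $B_R(x_0)$, whenever $\|\tilde g-g\|_{C^2}\le R$. Let $\zeta:\R^n\to[0,1]$ be smooth, with $\zeta=0$ in $B_{R/2}(x_0)$ and $\zeta=1$ outside $B_R(x_0)$.

For a parameter $\kappa>0$, we define the two lengths
$$\ell=\ell(t):=(\kappa^2t)^{\frac1{1-s}},\qquad L=L(t):=t^{\frac1{1+s}}.$$
They satisfy
\begin{equation}\label{scales}
\ell\,(L/\ell)^\gamma=\kappa t,\qquad L^{1+s}=t,\qquad\lim_{t\to0}\ell/L=0.
\end{equation}
Below, $t\in(0,T)$, where $T$ is small in terms of $g$, $\Omega$, $\eta$ and $\kappa$.

\smallskip
\emph{Step 1: the upper bound.} With $U_+$ and $\delta$ as in Lemma~\ref{POW}, let
$$U(r,t):=\min\big\{\ell\,U_+(1+r/\ell),\ \delta\kappa t\big\},\qquad\tilde g:=g+K_0t\,\zeta,\qquad w:=\tilde g+U(d,t).$$
We check the assumptions of Lemma~\ref{BAR} for $u^*$. Since $w\ge g$, condition (a) holds. By \eqref{apriori}, we can have $u^*>w$ only at points $x\in\overline\Omega\cap B_R(x_0)$. At such a point, set $r:=d(x)\ge0$.

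Suppose first that $U(r,t)=\delta\kappa t$. Then $\tilde w:=\tilde g+\delta\kappa t$ touches $w$ from above. Hence $\cH w\le\cH\tilde g\le h+\eta$, while $\tilde w_t\ge\delta\kappa$. So (b) holds if $\kappa\ge C(h+\eta)$.

Suppose now that $U(r,t)<\delta\kappa t$. Then $w$ is $C^2$ near $(x,t)$, and $r+\ell<L$ by \eqref{scales}. Since $U_+$ is concave in $[0,\infty)$ and vanishes at $0$, we have $U_t\ge0$, and so $w_t\ge0$.

At the points $r'$ with $2L\le r'+\ell\le3L$, the function $\ell\,U_+(1+r'/\ell)$ exceeds $U(r',t)$ by at least $(2^\gamma-1)\delta\kappa t$. By Lemma~\ref{POW} and \eqref{mono}, it follows that
$$\cN U(r)\le-c\,\kappa t\,L^{-1-s}=-c\kappa.$$
Lemma~\ref{FREEZE}, with $\vartheta:=0$, now gives $\cH w\le h+\eta-c\kappa$. So (b) holds again if $\kappa\ge C(h+\eta)$.

Taking $\kappa:=C(h+\eta)$, we conclude that $u\le w$. Hence
$$j^+(x_0,t)\le U(0,t)\le2\delta\ell\le C\,(h+\eta)^{\frac2{1-s}}\,t^{\frac1{1-s}}$$
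for small $t$. Since $\eta$ is arbitrary, this proves the upper bound.

If $h=0$, the lower bound follows by applying the upper bound to $-u$. So we now assume that $h>0$, and we take $\eta:=h/4$.

\smallskip
\emph{Step 2: the lower profile.} With $V$ as in Proposition~\ref{VERT}, we now set
$$U(r,t):=\ell\,V\Big(\frac r\ell\Big)\,\chi\Big(\frac r{2L}\Big).$$
We claim that, for $r>0$ and small $t$,
\begin{equation}\label{prof}
0\le U\le C\kappa t,\qquad|U_r|\le1,\qquad U_t\le C\kappa,\qquad\cN U\ge-C\kappa.
\end{equation}
The first bound follows from $V\le Cr^\gamma$ and \eqref{scales}. In the same way,
\begin{equation}\label{far}
L\,|U_r|+L^2\,|U_{rr}|\le C\kappa t\qquad\text{for }r\ge L/4.
\end{equation}
The second bound follows from \eqref{far} and $|V'|\le1$, because $t/L\to0$.

For the third bound, we differentiate in $t$. Since $V'\ge0$, and since $\ell'/\ell$ and $L'/L$ are multiples of $1/t$, we get $U_t\le C\ell\,V(r/\ell)/t\le C\kappa$ for $r\le2L$. For $r\ge2L$ we have $U_t=0$.

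It remains to bound $\cN U$. If $r\le L/2$, we use $\cN V\ge0$ and \eqref{mono} to find
$$\cN U(r)\ge-C\int_{L/2}^\infty\frac{\ell\,(z/\ell)^\gamma}{z^{2+s}}\,dz=-C\kappa t\,L^{-1-s}=-C\kappa.$$
If $r\ge L/2$, then \eqref{lin}, \eqref{far} and the bound on $U$ give $|\cN U|\le C\kappa t\,L^{-1-s}=C\kappa$. This proves \eqref{prof}.

\smallskip
\emph{Step 3: the lower bound.} Fix $\vartheta\in[0,1)$. Since $|U_r|\le1$, the function $y\mapsto U(d(x)+\vartheta y,t)-y$ is strictly decreasing and has a unique zero $W(x,t)$. The function $W$ is continuous, vanishes outside $\Omega$, and is $C^2$ in $\Omega\times(0,T)$. Moreover, $0\le W\le C_1\kappa t$, where $C_1$ is the constant in \eqref{prof}.

We define
$$\tilde g:=g-(K_0+C_1\kappa)\,t\,\zeta,\qquad w:=\tilde g+W,$$
and we check the assumptions of the symmetric version of Lemma~\ref{BAR} for $u_*$. Since $w\le g$ outside $\Omega$, condition (a) holds. By \eqref{apriori}, we can have $u_*<w$ only at points $x\in\overline\Omega\cap B_R(x_0)$.

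If $x\in\partial\Omega$, then $\tilde g$ touches $w$ from below, and $\cH w\ge\cH\tilde g>0\ge\tilde g_t$. So (b) holds.

If $x\in\Omega$, the subgraph of $w$ is the set $A$ of Lemma~\ref{FREEZE}, and $r=d(x)+\vartheta W>0$. By \eqref{prof},
$$\cH w\ge\tfrac34h-C\kappa.$$
On the other hand, $W_t=U_t/(1-\vartheta U_r)$ and $|\nabla W|=|U_r|/(1-\vartheta U_r)$. Hence
$$w_t\le W_t\le\frac{C\kappa}{1-\vartheta U_r}\le C\kappa\,(1+|\nabla W|)\le C\kappa\sqrt{1+|\nabla w|^2}.$$
So (b) holds if $\kappa:=c\,h$, with $c$ small.

We conclude that $u\ge g+W$ in $B_{R/2}(x_0)\times(0,T)$. The time $T$ does not depend on $\vartheta$.

Finally, let $y_0:=r_0\ell/2$, and take $x\in B_{R/2}(x_0)$ with $0<d(x)\le y_0$. For small $t$ we have $U(r,t)=r$ in $[0,2y_0]$. So, if $\vartheta$ is close enough to $1$,
$$U\big(d(x)+\vartheta y_0,t\big)-y_0=d(x)-(1-\vartheta)\,y_0\ge0,$$
and therefore $W(x,t)\ge y_0$. Thus $u(x,t)\ge g(x)+y_0$ at all these points, and
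$$j^-(x_0,t)\ge\frac{r_0\ell}2=c\,h^{\frac2{1-s}}\,t^{\frac1{1-s}}.\qedhere$$
\end{proof}

\section{Permanent stickiness}\label{S:PERM}

To prove Theorem~\ref{PERM}, we show that $u$ stays above a small interior bump over $\psi$. Then we restart the flow from this bump and apply Theorem~\ref{JUMP}.

\begin{proof}[Proof of Theorem~\ref{PERM}]
We claim that there are a nontrivial function $0\le\phi\in C^\infty_c(\Omega)$ and a continuous function $a:(0,\infty)\to(0,1]$ such that
\begin{equation}\label{bump}
u_*(\cdot,t)\ge\psi+a(t)\,\phi\qquad\text{for all }t>0.
\end{equation}

For any such $\phi$, we can differentiate \eqref{graph} under the integral sign, after pairing $z$ with $-z$. This shows that $\partial_a\cH(\psi+a\phi)(x)$ is continuous in $(x,a)\in\overline\Omega\times[0,1]$, and that it is positive where $\phi(x)=0$. By compactness, it is bounded, and it is nonnegative where $\phi(x)$ is small. Since $\cH\psi\ge0$ in $\overline\Omega$, there is $K>0$ such that
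\begin{equation}\label{decay}
\sqrt{1+|\nabla(\psi+a\phi)|^2}\;\cH(\psi+a\phi)\ge-Ka\phi\qquad\text{in }\overline\Omega,\text{ for all }a\in[0,1].
\end{equation}

If $g\not\equiv\psi$, we choose $\phi$ with $\psi+\phi\le g$. Then \eqref{decay} and Lemma~\ref{BAR} give \eqref{bump} with $a(t):=e^{-Kt}$.

Otherwise, we choose $\phi$ supported in the set where $\cH\psi>0$, and we take $a(t):=a_0(1-e^{-t})$. If $a_0$ is small, then $\cH(\psi+a\phi)\ge a_0\phi\ge a'\phi$ in the support of $\phi$. At the other points of $\overline\Omega$, we have $\cH(\psi+a\phi)\ge0$. So Lemma~\ref{BAR} gives \eqref{bump} in this case too.

Now fix $x_0\in\partial\Omega$ and $t_*>0$. Let $a_*$ be the minimum of $a$ in $[t_*/2,t_*]$, and let $\tilde u$ be the solution with datum $\tilde g:=\psi+a_*\phi$. This datum coincides with $g$ outside $\Omega$, and
$$\cH\tilde g(x_0)>\cH\psi(x_0)\ge0.$$
By Theorem~\ref{JUMP}, there is $\tau\in(0,t_*/2)$ such that
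$$\liminf_{\Omega\ni x\to x_0}\tilde u(x,\tau)>g(x_0).$$
By \eqref{bump}, the function $(x,t)\mapsto u_*(x,t_*-\tau+t)$ is a supersolution for the datum $\tilde g$. Proposition~\ref{COMP} therefore gives $u(\cdot,t_*)\ge\tilde u(\cdot,\tau)$ in $\Omega$. Hence $j^-(x_0,t_*)>0$.
\end{proof}

\end{document}
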